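\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}

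\begin{document}

\title[Weyl algebras and locally simple Lie algebras]{The infinite dimensional Weyl algebra and the
Gelfand--Kirillov problem for locally simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all locally simple Lie algebras whose enveloping algebra has the same skew field of fractions
as the infinite dimensional Weyl algebra. There are exactly three obstructions: a nontrivial centre of the
simply connected group, an exhaustion by orthogonal algebras with odd Dynkin indices, and being isomorphic to
$\fsp(\infty)$. In particular, the Gelfand--Kirillov conjecture holds for $\fsl(\infty)$ and for a continuum
of other algebras, including limits of orthogonal and of symplectic algebras. It fails for
$\fso(\infty)$, $\fsp(\infty)$ and $\fsl(2^\infty)$. \\

\noindent 2020 MSC: 17B35, 17B65, 16K40, 16S32
\end{abstract}
\maketitle

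\section{Introduction}\label{s0}

Many representations of a Lie algebra $\g$ come from a homomorphism of $U(\g)$ to a Weyl algebra.
Gelfand and Kirillov conjectured in \cite{GK1} that the two sides become equal once denominators are allowed:
for algebraic $\g$, the skew field of fractions $\D(\g)$ of $U(\g)$ should be that of a Weyl algebra over a
commutative field. They proved this for $\fsl_n$, and for all semisimple $\g$ after a finite extension of the
centre \cite{GK2}. The first counterexamples appeared in \cite{AOV}. Premet \cite{Pr}, building on \cite{CKPR},
disproved the conjecture for the simple Lie algebras outside types $A$, $C$ and $G_2$. Positive results for
relatives of $U(\mathfrak{gl}_n)$ can be found in \cite{FMO,FHJS}.

For direct limit Lie algebras the natural target is the infinite dimensional Weyl algebra $A_\infty$. Futorny,
Grantcharov and Mazorchuk \cite{FGM} classified its simple weight modules and proposed to use them for free
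field realizations of such Lie algebras. For bounded weight modules this was carried out in \cite{GP}. The
homomorphisms used there have large kernels. This leaves the question whether all of $U(\g)$ can be realized by
free fields, in the sense that $\D(\g)$ is the skew field of fractions of $A_\infty$. We know of no earlier
treatment of this question. The finite dimensional results do not decide it, since they concern $\D(\g)$ as an
algebra over its centre, and the centre disappears in the limit.

In this paper we answer the question for every locally simple Lie algebra, diagonal or not. The main result,
Theorem~\ref{main}, says that $\D(\g)$ is a Weyl skew field if and only if $\g$ avoids the three obstructions
listed in Subsection~\ref{s1.1}. Corollary~\ref{diag} makes this numerical for the diagonal algebras of
\cite{BZ}. The answer is not the limit of the finite dimensional answers. The conjecture holds for every
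$\fsl_{2^n}$ but fails for their diagonal limit $\fsl(2^\infty)$. It fails for orthogonal algebras of large rank
but holds for many of their limits. Among limits of symplectic algebras whose group has trivial centre, it fails
for $\fsp(\infty)$ and for no other. The isomorphisms are constructed in Section~\ref{s2} and the obstructions are
established in Section~\ref{s3}.

Several of our tools are adapted from earlier work. Splitting off Weyl algebras by inverting root vectors goes
back to \cite{GK1}, see also \cite{Pe,Li}. Proposition~\ref{absorb} is modelled on the absorption of the
hyperfinite factor in \cite{McD}, and Lemma~\ref{gauge} on the no-name lemma of invariant theory. The
computation with exterior powers in Lemma~\ref{witt} is of the kind found in \cite{GMS,Ga}. Reduction modulo $p$
was applied to the Gelfand--Kirillov problem in \cite{Pr}, the Poisson bracket on the reduced centre is used in
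\cite{BK,Ti}, and valuations on Poisson fields are studied in \cite{HTWZ}.

\section{Generalities}\label{s1}

\subsection{Locally simple Lie algebras}\label{s1.1}

Let $\Bbbk$ be an algebraically closed field of characteristic zero. Throughout, $\g$ is a {\em locally simple}
Lie algebra over $\Bbbk$, that is, the union of a strictly increasing chain $\g_1\subset\g_2\subset\cdots$ of finite
dimensional simple Lie algebras. Passing to a subchain, we assume that all $\g_n$ have rank at least $5$ and that
they are all of the form $\fsl(V_n)$, all of the form $\fso(V_n)$, or all of the form $\fsp(V_n)$. If $V_{n+1}$ is
the sum of $V_n$ (or $V_n^*$) and a trivial module for all large $n$, then $\g$ is $\fsl(\infty)$, $\fso(\infty)$ or
$\fsp(\infty)$, respectively.

Let $G_n$ be the simply connected group of $\g_n$ and put $G=\varinjlim G_n$. Denote by $Z_n$ the kernel of the
action of $G_n$ on $\g$ and put $\overline{G}_n=G_n/Z_n$. The group $Z_n$ is finite and central, and $\varinjlim Z_n$
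is the centre of $G$. The {\em Dynkin index} of an inclusion $\fso(V)\subset\fso(V')$ is the integer $\delta$ such that
$\tr_{V'}(ab)=\delta\tr_V(ab)$ for $a,b\in\fso(V)$. It is multiplicative in chains. The three obstructions are the
following:
\begin{enumerate}[(O1)]
\item the centre of $G$ is nontrivial;
\item $\g$ is the union of a chain of orthogonal algebras in which all inclusions have odd Dynkin index;
\item $\g\cong\fsp(\infty)$.
\end{enumerate}

\subsection{Skew fields of fractions}\label{s1.2}

For a cardinal $r$, let $A_r$ be the Weyl algebra on $r$ pairs $X_i,Y_i$, with $[Y_i,X_j]=\delta_{ij}$ and all other
commutators zero. We write $A_\infty$ when $r$ is countably infinite. For an Ore domain $R$, let $Q(R)$ be its skew
field of fractions. Put $\D(\g)=Q(U(\g))$ and $\D_\infty=Q(A_\infty)$. A {\em Weyl skew field} is one of the form
$Q(A_r\otimes L)$, where $L$ is a field containing $\Bbbk$. For a skew field $B\supset\Bbbk$, the algebra $A_r\otimes B$ is
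a simple Ore domain.

If $R$ is a filtered Ore domain and $\gr R$ is a commutative domain, then the degree and the symbol
$f\mapsto\gr f\in Q(\gr R)$ extend multiplicatively to $Q(R)$. The elements of degree at most $0$ form a valuation
ring, and the symbol embeds its residue field into $Q(\gr R)$.

\begin{lemma}\label{centre}
\begin{enumerate}[$($a$)$]
\item An element of $\D(\g)$ which commutes with $\g_n$ is fixed by $G_n$.
\item The centre of $\D(\g)$ is $\Bbbk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=a^{-1}b$ commute with a root vector $e\in\g_n$, where $a,b\in U(\g)$. The homomorphism
$\exp(t\ad e):\D(\g)\to\D(\g)[[t]]$ fixes $f$, so $\exp(t\ad e)(a)f=\exp(t\ad e)(b)$. Both sides are polynomial in $t$.
Evaluating at $t\in\Bbbk$ gives claim (a).

Let $f\neq0$ be central. Then $\gr f$ is $G$-invariant. As no $G_n$ has characters, the numerator and the
denominator of $\gr f$ are invariant elements of $S(\g)$. For an invariant $u$, the smallest subspace $M$ with
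$u\in S(M)$ is a finite dimensional ideal of $\g$, hence zero. So $\gr f$ is a constant $c$. If $f\neq c$, then $f-c$ is
central of negative degree, and its symbol cannot be constant. This proves claim (b).
\end{proof}

\subsection{Weyl factors}\label{s1.3}

Let $\D\supset\Bbbk$ be a skew field. We write $W'$ for the centralizer of a subset $W$ in $\D$. A skew subfield
$W=Q(A_r)$, with $r$ finite, is a {\em Weyl factor} of $\D$ if $W$ and $W'$ generate $\D$. In this case
$\D=Q(A_r\otimes W')$.

\begin{lemma}\label{inter}
Let $W$ be a Weyl factor of $\D$ and let $\E\supset W$ be a skew subfield of $\D$. Then $\E$ is generated by $W$ and
$\E\cap W'$.
\end{lemma}

\begin{proof}
Let $f\in\E$ and write $af=b$ with $a,b\in A_r\otimes W'$ and $a\ne0$. This is a left linear relation, with coefficients
in $W'$, between elements $w_1,\dots,w_l\in\E$ of the form $Mf$ or $M$, where $M$ is a monomial in $A_r$. Let
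$N\subset\D^l$ be the left subspace of all $(c_i)$ such that $\sum_ic_i\,\partial(w_i)=0$ for every product $\partial$ of the
derivations $\ad X_j$ and $\ad Y_j$, including the empty product. Our relation belongs to $N$.

The equations of $N$ have coefficients in $\E$, so the reduced echelon basis of $N$ has entries in $\E$. The space $N$
is stable under the derivations. The derivative of a basis vector vanishes in all pivot positions, hence is zero.
So the entries lie in $\E\cap W'$. Some basis vector has a nonzero entry at one of the $Mf$. It gives $a'f=b'$ with
$a',b'\in A_r\otimes(\E\cap W')$ and $a'\neq0$.
\end{proof}

In particular, two commuting Weyl factors $W_1$ and $W_2$ generate a Weyl factor: apply the lemma to
$W_2\subset W_1'$.

\begin{lemma}\label{swindle}
Assume that $\D$ is countably generated and that every finite subset of $\D$ lies in a Weyl factor. Then
$Q(\D\otimes A_\infty)\cong\D_\infty$.
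\end{lemma}

\begin{proof}
Choose Weyl factors $\Bbbk=W_0\subset W_1\subset\cdots$ with union $\D$, where $W_n=Q(A_{r_n})$. Put
$B_n=W_{n+1}\cap W_n'$. By Lemma~\ref{inter}, we have $W_{n+1}\cong Q(A_{r_n}\otimes B_n)$, and the pairwise commuting
skew fields $B_n$ generate $\D$. Assign disjoint sets of $r_n$ pairs of generators of $A_\infty$ to the $B_n$. Together
with its pairs, each $B_n$ generates a copy of $Q(A_{r_{n+1}})$. These copies and the unassigned pairs commute with
each other and generate $Q(\D\otimes A_\infty)$.
\end{proof}

\subsection{Torsors}\label{s1.4}

Let $H$ be a semisimple group and $E$ a generically free $H$-module. The generic fibre of $E\dashrightarrow E/H$ is an
$H$-torsor over $\Bbbk(E)^H$. Given a homomorphism $H\to H'$, there is an $H$-equivariant rational map
$E\dashrightarrow H'$ if and only if the induced $H'$-torsor is trivial. This is always the case when $H'$ is a special
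linear or a symplectic group.

For spin groups we need quadratic forms, for which we refer to \cite{La}. Let $K\supset\Bbbk$ be a field and $I$ the
ideal of elements of rank zero in its Grothendieck--Witt ring. As $-1$ is a square, we have $2I=0$ and
$(\langle a\rangle-1)^2=0$. If $K$ has transcendence degree $\tau$ over $\Bbbk$, then every form of dimension greater than
$2^\tau$ is isotropic by the Tsen--Lang theorem, and hence $I^{\tau+1}=0$. Given a $\Spin(V)$-torsor over $K$ and an
orthogonal $\Spin(V)$-module $V'$, denote by $y(V')\in I$ the class of the twisted form of $V'$ minus $\dim V'$. The twisted
form of $V$ has trivial discriminant, so $y(V)\in I^2$.

\begin{lemma}\label{witt}
Let $K$ have transcendence degree $\tau$ over $\Bbbk$, let $\dim V\geq2^\tau+10$, and let $\fso(V)\subset\fso(V')$ have Dynkin
index $\delta$. If a $\Spin(V)$-torsor over $K$ satisfies $y(V)\in I^k$ with $k\ge2$, then
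$y(V')\equiv\delta\,y(V)\pmod{I^{2k}}$.
\end{lemma}

\begin{proof}
Write $V=V^0\perp V^1$, where $N=\dim V^0$ is odd, $N\geq\max(5,2^\tau)$ and $\dim V^1\geq5$. Forms of dimension greater
than $N$ represent $1$. Hence the twisted form of $V$ is $q\perp\langle1,\dots,1\rangle$ with $q=\langle a_1,\dots,a_N\rangle$,
and the torsor reduces to $\Spin(V^0)$. Decompose $V'=V^+\perp V^-$ according to the action of the kernel of
$\Spin(V)\to SO(V)$.

The multiplicity spaces of $\Spin(V^0)$ in $V^-$ are modules over $\Spin_5\subset\Spin(V^1)$ on which the centre acts by
$-1$. Their dimensions are therefore divisible by $4$. So $V^-$ has a Lagrangian $\Spin(V^0)$-submodule, and $y(V^-)=0$.
Further, for the coroot $h$ of a long root of $\fso(V^0)$ we have $\tr_V(h^2)=4$ and $8\mid\tr_{V^-}(h^2)$. So $V^-$
contributes an even number to $\delta$.

The characters of the diagonal subgroup of $SO(V^0)$ are indexed by the subsets of $\{1,\dots,N\}$ of size less than $N/2$.
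The multiplicity of such a character in $V^+$ depends only on the size $i$ of the subset; call it $n_i$. Thus the twisted
form of $V^+$ is $\sum_in_i\lambda^i(q)$, where $\lambda^i$ is the exterior power.

Put $\lambda_t=\sum_i\lambda^it^i$. We have $\lambda_t(\langle a\rangle-1)=1+(\langle a\rangle-1)t/(1+t)$. If $z^2=0$ and
$\lambda_t(z)=1+zh(t)$ with $h\in\mathbb{Z}[[t]]$, then
\begin{displaymath}
\lambda_t\big(z(\langle c\rangle-1)\big)=\lambda_{\langle c\rangle t}(z)\,\lambda_t(z)^{-1}
=1+z(\langle c\rangle-1)h_{\mathrm{odd}}(t),
\end{displaymath}
where $h_{\mathrm{odd}}$ is the odd part of $h$. Hence $\lambda_t(z)=1+zt/(1-t^2)$ for every product $z$ of at least two
elements $\langle a\rangle-1$. Every $y\in I^k$ is a sum of products of $k$ such elements, so
$\lambda_t(y)\equiv1+yt/(1-t^2)$ modulo $I^{2k}$. As $\lambda_t(q)=(1+t)^N\lambda_t(q-N)$, we obtain
\begin{equation}\label{eps}
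\sum_in_i\big(\lambda^i(q)-\lambda^i(N)\big)\equiv\varepsilon\,(q-N)\pmod{I^{2k}}
\end{equation}
whenever $q-N\in I^k$. Here $\varepsilon\in\mathbb{Z}/2$ depends only on $N$ and the $n_i$, and not on $K$, $q$ or $k$.

To find $\varepsilon$, apply \eqref{eps} to $q=\langle a,b,ab,1,\dots,1\rangle$ over $\Bbbk(a,b)$. It shows that $\varepsilon$ is
the parity of the multiplicity in $V^+$ of a nontrivial character of the Klein four-group in $SO_3\subset SO(V^0)$. The simple
$SO_3$-module of dimension $2j+1$ contributes $\lceil j/2\rceil$ to this multiplicity and $1^2+\dots+j^2$ to $\delta$. These two
numbers have the same parity, so $\varepsilon\equiv\delta$.
\end{proof}

\section{Free field realizations}\label{s2}

\subsection{Multiplicities}\label{s2.1}

\begin{lemma}\label{mult}
Fix positive integers $n$ and $b$.
\begin{enumerate}[$($a$)$]
\item For all large $m$, some simple $\g_n$-module occurs in $V_m$ at least $b$ times.
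\item Let $U$ be a multiplicity free $\g_n$-module whose summands occur in $V_m$ at least $2b$ times. Then $V_m$ has a
submodule $N\cong U\otimes\Bbbk^b$ such that $\fsl(N)$ is a $G_n$-stable subalgebra of $\g_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all multiplicities are less than $b$ for infinitely many $m$. Choose $j$ such that the rank $l$ of $\g_j$ exceeds
$\dim\g_n$. Let $L(\lambda)$ be a nontrivial simple $\g_j$-submodule of one of these $V_m$, and let $|\lambda|$ be the largest
coordinate of $\lambda$ in the basis of fundamental weights. Each simple coroot occurs in at least $l$ positive coroots, so Weyl's
formula gives $\dim L(\lambda)\geq c|\lambda|^l$. The highest weights of the $\g_n$-summands of $L(\lambda)$ have size $O(|\lambda|)$.
Counting these weights and using Weyl's formula for $\g_n$, we get $\dim L(\lambda)\leq c'b|\lambda|^{\dim\g_n}$. The constants
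$c,c'>0$ depend only on $n$ and $j$. Hence only finitely many $\lambda$ occur, each fewer than $b$ times. So $\dim V_m$ is
bounded, a contradiction.

In the special linear case claim (b) is clear. In the other cases, the form on $V_m$ induces a nondegenerate pairing between the
multiplicity spaces of a simple module and of its dual. As these have dimension at least $2b$, we can choose $N$ isotropic. It then
has a dual isotropic submodule $N^*$, and $\mathfrak{gl}(N)$, acting on $N\oplus N^*$, is a subalgebra of $\g_m$.
\end{proof}

In particular, the centralizer of $\g_n$ in $\g$ contains $\fsl_b$ for every $b$.

\subsection{Absorption of the Weyl algebra}\label{s2.2}

Call an element $e$ of an algebra {\em ad-nilpotent} if $\ad e$ is locally nilpotent. Sums and products of commuting ad-nilpotent
elements are ad-nilpotent. If a commutative subalgebra $P$ of a domain consists of ad-nilpotent elements, then $P\setminus0$ is an
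Ore set (cf. \cite[Lemma~4.2]{Ma}), and all elements of $Q(P)$ are ad-nilpotent in the localization.

\begin{proposition}\label{absorb}
For every locally simple $\g$ we have $\D(\g)\cong Q(U(\g)\otimes A_\infty)$.
\end{proposition}

\begin{proof}
Inside a copy of $\fsl_3$ which commutes with $\g_n$, put $e=e_{12}$ and $h=e_{11}-e_{33}$. Then $[h,e]=e$, the element $e$ is
ad-nilpotent, and $\ad h$ is diagonalizable on $\g$ with integer eigenvalues. Hence $U(\g)[e^{-1}]=\bigoplus_je^jR$, where $R$ is
the centralizer of $h$. The operator $\Delta(u)=eue^{-1}-u$ is locally nilpotent on $R$, and $\Delta(h)=-1$. If
$\Delta^{j+1}(u)=0$, then $\Delta^j$ kills $u-(-h)^j\Delta^j(u)/j!$. By induction, $R=(\ker\Delta)[h]$. Therefore $X=e$ and
$Y=e^{-1}h$ generate a Weyl factor of $\D(\g)$ which commutes with $\g_n$.

Choose $n_1<n_2<\cdots$ and such factors $W_i\subset\D(\g_{n_{i+1}})$, with $W_i$ commuting with $\g_{n_i}$. By Lemma~\ref{inter},
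the skew field $\D(\g_{n_{i+1}})$ is generated by $W_1,\dots,W_i$ and their centralizer in it. This centralizer also commutes with all
later $W_j$. So $\D(\g)=Q(A_\infty\otimes B)$, where $B$ is the centralizer of all the $W_i$. It remains to note that
$A_\infty\otimes A_\infty\cong A_\infty$.
\end{proof}

\subsection{Abelian subalgebras}\label{s2.3}

\begin{proposition}\label{abelian}
Assume that $\g$ is neither $\fso(\infty)$ nor $\fsp(\infty)$. For every $n$ there is a finite dimensional $G_n$-stable abelian
subalgebra $\fa\subset\g$, consisting of ad-nilpotent elements, such that $\overline{G}_n$ acts generically freely on $\fa^*$.
\end{proposition}

\begin{proof}
Put $D=\dim\g_n$ and $b=2(D+2)$. Suppose that we have found $m$ and a multiplicity free $\g_n$-module $U$ with the following property:
\begin{itemize}
\item[$(*)$] each summand of $U$ occurs in $V_m$ at least $b$ times, and only elements of $Z_n$ act on $U$ by scalars.
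\end{itemize}
By Lemma~\ref{mult}(b), the algebra $\g_m$ contains $\fa=\Hom(U,U^{\oplus(D+1)})$ as an abelian subalgebra of nilpotent elements. Its dual
is a sum of $D+1$ faithful $\overline{G}_n$-modules. Adding a faithful summand lowers the dimension of the generic stabilizer if that
dimension is positive, and makes the generic stabilizer trivial if it is finite. So $\fa$ is as required.

To find $U$, consider all $j$ so large that $Z_n$ is the kernel of the action of $G_n$ on $\g_j$, and that Lemma~\ref{mult} provides a
submodule $N=M\otimes\Bbbk^b$ of $V_j$ with $M$ simple. Let $\s=\fsl_b\subset\fsl(N)$. There are three cases.

{\em Case 1.} For some such $j$ and some $m$, the module $V_m$ has a simple $\g_j$-submodule $L$ different from $\Bbbk$, $V_j$ and $V_j^*$.
Let $L^+$ be the sum of the nontrivial simple $\s$-submodules of $L$. Every simple $\g_n$-submodule of $L^+$ occurs at least $b$ times. Let
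$U$ contain one copy of each of them. The elements of $G_n$ acting on $U$ by scalars form a normal subgroup. If this subgroup is not contained
in $Z_n$, then it contains an element $z\notin Z_n$ of a maximal torus of $G_n$.

Use a basis of $V_j$ adapted to $N$ in which this torus and the diagonal of $\s$ are diagonal. Some root $\alpha$ of $\g_j$ satisfies
$\alpha(z)\neq1$. It involves at most two of the standard coordinates $\epsilon_i$, so there are two copies of $M$ in $N$ which it does not
involve. Let $h\in\s$ act by $1$ on the first of them, by $-1$ on the second, and by $0$ on the other copies. Let
$\gamma=\epsilon_c-\epsilon_{c'}$, where $c$ belongs to the first copy and $c'$ to the second. Then $\alpha(h)=0$ and $\gamma(h)=2$.

The module $L$ has a weight with at least two nonzero coordinates (in type $A$, for every normalization of the coordinates). Indeed, either its
highest weight is such, or $L$ has an extremal weight $\pm a\epsilon_1$ with $a\geq2$, and then $\pm((a-1)\epsilon_1+\epsilon_2)$ is a weight. As
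$\alpha$ and $\gamma$ involve disjoint sets of coordinates, some Weyl group conjugate of this weight is orthogonal to neither of them. The subalgebras
$\fsl_2$ attached to $\alpha$ and $\gamma$ commute, so $L$ has four weights of the form $\nu$, $\nu-\alpha$, $\nu-\gamma$, $\nu-\gamma-\alpha$. Either the
first two or the last two are nonzero on $h$. The corresponding weight spaces lie in $L^+$, and $z$ acts on them by different scalars. This
contradiction proves $(*)$.

{\em Case 2.} For some such $j$ and some $m$, one of $V_j$ and $V_j^*$ occurs in $V_m$ at least $b$ times. Let $U$ contain one copy of each simple
$\g_n$-submodule of that module. An element acting on $U$ by a scalar acts trivially on $\g_j$, so $(*)$ holds.

{\em Case 3.} In the remaining case, for all large $j$ the $\g_j$-module $V_{j+1}$ is a sum of a trivial module and of $s_j$ copies of $V_j$ or $V_j^*$,
and the products $s_js_{j+1}\cdots s_m$ are bounded. So $s_j=1$ for large $j$. By our assumption, the chain consists of special linear algebras. For large
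$j$ we can then take $\fa=\Hom(\Bbbk^{\dim V_j},V_j)$.
\end{proof}

\subsection{Gauge transformations}\label{s2.4}

\begin{lemma}\label{gauge}
Let $R$ and $S$ be algebras and $C\subset R$ a commutative subfield consisting of ad-nilpotent elements. Let $H$ be a simply connected semisimple group and
$\mu:\mathrm{Lie}\,H\to S$ a Lie algebra homomorphism which sends root vectors to ad-nilpotent elements. For every $\varphi\in H(C)$ there is an automorphism
$\Theta$ of $R\otimes S$ which fixes all elements commuting with $C$ and with the image of $\mu$, and which satisfies
\begin{displaymath}
\Theta(r)=r-\mu\big(\partial(\varphi)\varphi^{-1}\big)
\end{displaymath}
whenever $r\in R$ and $\ad r$ restricts to a derivation $\partial$ of $C$. Here $\mu$ is extended $C$-linearly.
\end{lemma}

\begin{proof}
Let first $\varphi=\exp(ce)$, with $c\in C$ and $e$ a root vector. The element $c\otimes\mu(e)$ is ad-nilpotent, so $\Theta=\exp\ad(c\otimes\mu(e))$ is an
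automorphism. For $\eta\in C\otimes\mathrm{Lie}\,H$ it satisfies
\begin{displaymath}
\Theta\big(r+\mu(\eta)\big)=r+\mu\big(\mathrm{Ad}(\varphi)\eta-\partial(\varphi)\varphi^{-1}\big).
\end{displaymath}
This formula is compatible with products. Since $H$ is split and simply connected, the elements $\exp(ce)$ generate $H(C)$, see \cite{St}.
\end{proof}

\subsection{Construction of the isomorphism}\label{s2.5}

\begin{proposition}\label{positive}
If $\g$ satisfies none of {\rm(O1)--(O3)}, then $\D(\g)\cong\D_\infty$.
\end{proposition}

\begin{proof}
Put $\D=Q(U(\g)\otimes A_\infty)$. By Proposition~\ref{absorb} and Lemma~\ref{swindle}, it is enough to show that, for all finite $n$ and $r$, the subalgebra
$U(\g_n)\otimes A_r$ lies in a Weyl factor of $\D$. Since $\fso(\infty)$ satisfies (O2), we can choose $\fa$ as in Proposition~\ref{abelian}. Put $E=\fa^*$.

As (O1) fails, $Z_n$ has trivial image in $G_m$ for large $m$. This gives homomorphisms $\overline{G}_n\to G_m$. We claim that, for large $m$, there is a
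$\overline{G}_n$-equivariant rational map
\begin{displaymath}
\varphi:E\dashrightarrow G_m.
\end{displaymath}
By Subsection~\ref{s1.4}, only orthogonal chains need an argument. Consider the $G_m$-torsors induced by the generic torsor of $E$. As (O2) fails, infinitely many
inclusions of the chain have even index. By Lemma~\ref{witt}, for every $k$ we have $y(V_m)\in I^k$ for large $m$. Hence $y(V_m)=0$ for large $m$. Then the induced
$SO(V_m)$-torsor is trivial, so the $G_m$-torsor comes from the kernel of $G_m\to SO(V_m)$. This kernel lies in a split torus, so the torsor is trivial, as claimed.
There is also an equivariant rational map $\psi:E\dashrightarrow SL(E)$.

Let $A(E)\subset A_\infty$ be generated by $\dim E$ pairs which do not belong to $A_r$, and identify it with the algebra of differential operators on a second copy
of $E$. The linear vector fields give $\mu:\fsl(E)\to A(E)$, and hence a homomorphism $a\mapsto\mu(a)$ from $\g_n$ to $A(E)$.

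Apply Lemma~\ref{gauge} to the localization $R$ of $U(\g)$ at $S(\fa)\setminus0$, with $C=Q(S(\fa))$, $S=A_\infty$ and the element $\psi$. For $a\in\g_n$, the
derivation $\partial=\ad a$ of $C$ satisfies $\partial(\psi)\psi^{-1}=-a$, by equivariance. We obtain an automorphism $\Theta_1$ of $\D$ which fixes $A_r$ and sends $a$ to
$a+\mu(a)$.

Apply the lemma again, now to the localization $R$ of $A_\infty$ at the nonzero polynomial functions on the second copy of $E$, with $C=\Bbbk(E)$, $S=U(\g)$ and the
element $\varphi$. We obtain an automorphism $\Theta_2$ of $\D$ which fixes $A_r$ and sends $\mu(a)$ to $\mu(a)+a$.

Thus $\Theta_2^{-1}\Theta_1$ maps $U(\g_n)\otimes A_r$ into $Q(A(E)\otimes A_r)$, which is a Weyl factor of $\D$. Its preimage is the required factor.
\end{proof}

\section{Obstructions}\label{s3}

\subsection{Flag varieties}\label{s3.1}

We recall a result of \cite{GK2}. Let $\mathcal{B}_m$ be the flag variety of $G_m$ and $\ft$ a Cartan subalgebra of $\g_m$. Let $\widetilde{\D}$ be the skew field of
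fractions of the ring of differential operators with rational coefficients on the base affine space of $G_m$ which commute with the right action of the torus. On the big
cell one sees that $\widetilde{\D}=Q(A_l\otimes S(\ft))$, where $l=\dim\mathcal{B}_m$. The group $G_m$ acts on $\widetilde{\D}$ and fixes the central subalgebra $S(\ft)$. Both
$\Bbbk(\mathcal{B}_m)$ and $\D(\g_m)$ embed into $\widetilde{\D}$ equivariantly. The result we need is that $\widetilde{\D}$ is generated by $\D(\g_m)$ and $S(\ft)$. It also
follows from \cite{BB}: for the generic twist, every nonzero coherent sheaf of left ideals in the sheaf of twisted differential operators has a nonzero global section.

\begin{proposition}\label{flag}
If every $\g_n$ lies in a Weyl factor of $\D(\g)$, then $\g$ satisfies neither {\rm(O1)} nor {\rm(O2)}.
\end{proposition}

\begin{proof}
Let $\g_n\subset W\subset\D(\g_m)$, where $W=Q(A_r)$ is a Weyl factor of $\D(\g)$. By Lemma~\ref{centre}(a), the group $G_n$ fixes $W'$ pointwise, so it preserves $W''$. The
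intersection $W'\cap W''$ is central in $\D(\g)$, so $W''=W$ by Lemmas~\ref{centre}(b) and~\ref{inter}. Let $B\subset\widetilde{\D}$ be the skew field generated by
$\D(\g_m)\cap W'$ and $S(\ft)$. Then $G_n$ fixes $B$ pointwise, and $\widetilde{\D}=Q(A_r\otimes B)$ by Lemma~\ref{inter}.

The skew field $\E=Q(U(\g_m)\otimes A_l\otimes S(\ft))$ contains commuting copies of $\D(\g_m)$ and $\widetilde{\D}$. Let $G_n$ act on $\E$ through the factor $U(\g_m)$ only.
Sending $W$ into the first copy and $B$ into the second gives a $G_n$-equivariant embedding $\widetilde{\D}\to\E$. The total degree defines a $G_n$-invariant valuation on $\E$.
Its residue field embeds equivariantly into $\Bbbk(E)$, where $E$ is the sum of $\g_m^*$ and a trivial module. Restrict this valuation to the image of $\Bbbk(\mathcal{B}_m)$. As
$\mathcal{B}_m$ is complete, we obtain a $G_n$-equivariant rational map
\begin{equation}\label{map}
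E\dashrightarrow\mathcal{B}_m .
\end{equation}

Let $L$ be a simple $G_m$-module. Compose \eqref{map} with the equivariant map $\mathcal{B}_m\to\mathbb{P}(L)$ and write the result in coprime polynomials. Since $G_n$ has no
characters, this gives a nonzero equivariant polynomial map $E\to L$. The group $Z_n$ acts trivially on $E$ and by scalars on $L$, so it acts trivially on $L$. Hence $Z_n$ has
trivial image in $G_m$. As $n$ is arbitrary, (O1) fails.

Suppose that (O2) holds. Use a chain as in (O2) and take $n$ with $\dim V_n\geq18$. Over $K=\Bbbk(a,b,c)$, the element
$y=(\langle a\rangle-1)(\langle b\rangle-1)(\langle c\rangle-1)$ is nonzero and has trivial discriminant and Clifford invariant. So there is a $G_n$-torsor with $y(V_n)=y$. As $I^4=0$,
Lemma~\ref{witt} gives $y(V_m)=y$. On the other hand, the twist of $E$ by this torsor is a vector space, so its $K$-points are dense. By \eqref{map}, the twist of $\mathcal{B}_m$ has a
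$K$-point. So the twisted form of $V_m$ is split and $y(V_m)=0$, a contradiction.
\end{proof}

\subsection{Poisson valuations}\label{s3.2}

The algebra $\fsp(\infty)$ needs a finer argument. Let $(V,\omega)$ be the standard symplectic space of dimension $2m$ and put $\s=\fsp(V)$. Let $K$ be a field of odd characteristic $p$.
Let $d\in K$, and let $\mu_1,\dots,\mu_m\in K^\times$ have distinct squares. Consider a field $\Phi\supset K$ in which $d$ is not a square, and an element $x\in\s(\Phi)$ such that
\begin{equation}\label{char}
\det(T-x)=\prod_i(T^2-d\mu_i^2).
\end{equation}
The quadratic form $q_x(w)=\omega(w,xw)$ splits along the planes $\ker(x^2-d\mu_i^2)$, so that
\begin{displaymath}
q_x\cong u_1\langle1,-d\rangle\perp\dots\perp u_m\langle1,-d\rangle,\qquad u_i\in\Phi^\times.
\end{displaymath}
Here $u_i$ is any nonzero value of $q_x$ on the $i$-th plane. Assume further that $\Phi$ carries a $K$-linear Poisson bracket such that
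\begin{equation}\label{moment}
\{\tr(xa),\tr(xb)\}=-\tr(x[a,b]),\qquad a,b\in\s(K).
\end{equation}

\begin{lemma}\label{local}
Let $v$ be a discrete valuation of $\Phi$, trivial on $K$, whose ring $\cO$ is closed under the bracket. Assume that $d$ is not a square in the residue field and that the entries of $x$
have valuation greater than $-p$. Then all $v(u_i)$ have the same parity.
\end{lemma}

\begin{proof}
Let $t$ be a uniformizer. Put $\widetilde{\Phi}=\Phi(\sqrt d,s)$ and $\widetilde{\cO}=\cO[\sqrt d,s]$, where $s^2=t$. Let $\rho$ and $\sigma$ be the involutions of $\widetilde\Phi$ which change the
sign of $\sqrt d$ and of $s$, respectively. Choose an eigenvector $w_i$ of $x$ over $\Phi(\sqrt d)$ with eigenvalue $\mu_i\sqrt d$, and put $w_{-i}=\rho(w_i)$ and $n_i=v(\omega(w_i,w_{-i}))$.
Norms from $\Phi(\sqrt d)$ have even valuation, so evaluating $q_x$ at $w_i+w_{-i}$ shows that $n_i\equiv v(u_i)$ modulo $2$.

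If $x\in\s(\cO)$, then the standard lattice over $\cO[\sqrt d]$ has a basis of eigenvectors, and we can take all $n_i=0$. So assume that $f=\tr(xa_0)$ has a pole for some element $a_0$ of the
standard basis of $\s$. Choose a complete isotropic flag in $V(K)$ whose stabilizer $\fb\subset\s$ contains $a_0$. Suppose that the $n_i$ do not all have the same parity.

{\em Step 1: reduction.} The vectors $s^{-n_i}w_{\pm i}$ span a self-dual $\widetilde{\cO}$-lattice $M$ which is stable under $x$, $\rho$ and $\sigma$. Let $\Lambda$ be its stabilizer in
$\s(\widetilde\Phi)$. We use bars for reduction modulo $s$, so that $\bar\Lambda=\fsp(\bar M)$. The involution $\sigma$ acts linearly on $\bar M$, and both of its eigenspaces $\bar M_\pm$ are nonzero.
It divides $\bar\Lambda$ into an even part and an odd part $\bar\Lambda_1$. Our flag induces a complete isotropic flag in $\bar M$, stable under $\rho$ and $\sigma$, whose stabilizer $\bar\fb$ is the
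reduction of $\fb(\widetilde\Phi)\cap\Lambda$.

Put $\beta(a,b)=\tr(x[a,b])$. The radical of $\bar\beta$ is the diagonal Cartan subalgebra $\bar\ft$, which is even. We have $\bar\ft\cap\bar\fb=0$. Indeed, this space is spanned by $\rho$-invariant
elements. The eigenvalues of such an element change sign under $\rho$ because it lies in $\bar\ft$, and are fixed by $\rho$ because it preserves a $\rho$-stable complete flag.

{\em Step 2: the odd part $\bar\fb_1$ of $\bar\fb$ is not isotropic for $\bar\beta$.} Choose a symplectic basis $e_{\pm1},\dots,e_{\pm m}$ of $\bar M$, adapted to the flag, which consists of eigenvectors
of $\sigma$. By symmetry, assume that $e_1,\dots,e_k\in\bar M_+$ and $e_{k+1}\in\bar M_-$, where $1\le k<m$. Let $N$ be the span of $e_1,\dots,e_k$. The nilradical of the stabilizer of $N$ in $\fsp(\bar M_+)$
has the roots $\epsilon_i+\epsilon_j$ and, for $j>k$, the roots $\epsilon_i-\epsilon_j$, where $i\leq k$ and $e_j\in\bar M_+$. Each of them is a sum
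$(\epsilon_i-\epsilon_{k+1})+(\epsilon_{k+1}\pm\epsilon_j)$ of two odd positive roots. So this nilradical lies in $[\bar\fb_1,\bar\fb_1]$.

If $\bar\fb_1$ were isotropic, then $\bar x$ would be orthogonal to the nilradical and would therefore preserve $N$. Being $\rho$-stable, $N$ would contain the eigenlines of $\bar x$ for some pair of
eigenvalues $\pm\mu_i\sqrt d$. This is impossible since $N$ is isotropic.

{\em Step 3: lifting.} The form $\bar\beta$ is nondegenerate on $\bar\Lambda_1$, and $\dim\bar\fb_1=\frac12\dim\bar\Lambda_1$. By Step 2, the orthogonal complement of $\bar\fb_1$ in $\bar\Lambda_1$ is not isotropic
either. This complement is orthogonal to all of $\bar\fb$. Since $\bar\ft\cap\bar\fb=0$, the map from $\Lambda$ to the dual of $\fb(\widetilde\Phi)\cap\Lambda$ given by $\beta$ is surjective. So its kernel reduces onto the
orthogonal complement of $\bar\fb$. Hence there are $a,a'\in\Lambda$ such that
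\begin{displaymath}
\sigma(a)=-a,\quad\sigma(a')=-a',\quad\beta(a,\fb)=\beta(a',\fb)=0,\quad\beta(a,a')\in\widetilde{\cO}^\times.
\end{displaymath}

{\em Step 4: differentials.} The bracket extends to $\widetilde\Phi$ and defines an alternating form $\pi$ on the differentials of $\widetilde\Phi$ over $K$. Let $\Omega$ be the $\widetilde{\cO}$-span of the
differentials $\mathrm{d}g$ with $g\in\cO$. Then $\pi(\Omega,\Omega)\subset\widetilde{\cO}$. Put $\Omega'=\Omega+\widetilde{\cO}\,\mathrm{d}f/f$. As $p$ does not divide $v(f)$, the module $\Omega'$ contains $\mathrm{d}t/t$, and
hence the differentials of all elements of $\widetilde{\cO}$.

A symplectic basis of $M$ adapted to the flag gives an element $g\in Sp(V)(\widetilde\Phi)$ which preserves the flag and satisfies $\Lambda=g\,\s(\widetilde{\cO})g^{-1}$. Writing $x=gx'g^{-1}$, we get
\begin{displaymath}
\mathrm{d}x=g(\mathrm{d}x')g^{-1}+[(\mathrm{d}g)g^{-1},x],
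\end{displaymath}
where $(\mathrm{d}g)g^{-1}$ takes values in $\fb$. As $\beta(a,\fb)=0$, the form $\eta=\tr(a\,\mathrm{d}x)$ equals $\tr(g^{-1}ag\,\mathrm{d}x')$ and lies in $\Omega'$. Now $\sigma(\eta)=-\eta$, while $\Omega'$ is spanned by
$\sigma$-invariant forms. Therefore $\eta=s(\eta_0+c\,\mathrm{d}f/f)$ with $\eta_0\in\Omega$ and $c\in\widetilde{\cO}$. In the same way, $\eta'=\tr(a'\mathrm{d}x)=s(\eta_0'+c'\,\mathrm{d}f/f)$.

By \eqref{moment}, we have $\pi(\eta,\mathrm{d}f)=-\beta(a,a_0)=0$, and likewise for $\eta'$. So $\eta_0$ and $\eta_0'$ are also orthogonal to $\mathrm{d}f$, and
\begin{displaymath}
-\beta(a,a')=\pi(\eta,\eta')=t\,\pi(\eta_0,\eta_0')\in t\widetilde{\cO}.
\end{displaymath}
This contradicts Step 3.
\end{proof}

\subsection{Reduction modulo $p$}\label{s3.3}

We use three published results. For $a\in\s(\F_p)$, the element $a^p-a^{[p]}$ is central in $U(\s(\F_p))$ and depends linearly on $a$. Define a matrix $x$ in $\s$, with entries in the centre, by
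$\tr(xa)=a^p-a^{[p]}$.
\begin{itemize}
\item (Cassels \cite{Ca}.) Given a finitely generated field of characteristic zero and finitely many nonzero elements in it, there are infinitely many $p$ for which the field embeds into $\mathbb{Q}_p$ so that
these elements become units.
\item (Veldkamp \cite{Ve}, see also \cite[Section~3]{Pr}.) For large $p$, the reduction of the centre of $U(\s(\mathbb{Z}_p))$ is the algebra $Z$ of Weyl group invariants in $\F_p[z_1,\dots,z_m]$. The centre of
$U(\s(\F_p))$ is generated over $Z$ by the entries of $x$, subject only to the relations saying that $x\in\s$ has the eigenvalues $\pm(z_i^p-z_i)/2$.
\item (Kac--Radul \cite{KR}.) The bracket $\{\bar u,\bar w\}=\overline{[u,w]/p}$ on this centre, where $u,w$ are lifts to $U(\s(\mathbb{Z}_p))$, satisfies \eqref{moment}.
\end{itemize}

\begin{lemma}\label{modp}
Let $\Pi\subset V$ be the first coordinate symplectic plane. Assume that $\fsp(\Pi)$ lies in a Weyl factor $Q(A_r)$ of $\D(\s)$. Then there are an odd prime $p$, fields $\overline{\F}_p\subset K\subset F$, and data as in
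Subsection~\ref{s3.2} with $\Phi=F(\xi_1,\dots,\xi_{2r})$, such that:
\begin{enumerate}[$($a$)$]
\item $\Phi$ is the function field of the $K$-variety defined in $\s$ by \eqref{char}, and $x$ is its generic point;
\item $F[\xi]$ is closed under the bracket;
\item the entries of $x$ have denominators of degree less than $p$ in $\xi$;
\item $\tr(xa)\in\F_p(\xi)$ for all $a\in\fsp(\Pi)(\F_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each element $a$ of the standard basis of $\s$ satisfies a relation $f_aa=g_a$. Here $f_a\neq0$ and $g_a$ are polynomials in the $X_i,Y_i$ whose coefficients commute with $A_r$, and these coefficients lie in $\Bbbk$ if
$a\in\fsp(\Pi)$. Let $N$ bound the degrees of these polynomials. Write the $X_i$, the $Y_i$, the $f_a$ and all nonzero coefficients as fractions of elements of $U(\s)$. Apply Cassels' theorem to the nonzero coordinates of the
numerators and denominators in the PBW basis, choosing a large prime $p>N$. We may then replace $\Bbbk$ by $\mathbb{Q}_p$.

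The minimum of the $p$-adic valuations of the PBW coordinates extends to a valuation of $\D(\s(\mathbb{Q}_p))$. Let $\cV$ be its ring. Its residue skew field is $\bar\D=\D(\s(\F_p))$, and all the elements listed above are units of
$\cV$. Let $B$ be the centralizer of $A_r$ in $\D(\s(\mathbb{Q}_p))$ and $\bar B$ the image of $B\cap\cV$ in $\bar\D$.

We claim that $A_r(\F_p)\otimes\bar B\to\bar\D$ is injective. Consider the homomorphism $\exp\sum_i(c_i\ad Y_i-c_i'\ad X_i)$ to power series in central variables $c,c'$. It fixes $B$ and sends $X_i$ to $X_i+c_i$ and $Y_i$ to $Y_i+c_i'$.
It sends $a=f_a^{-1}g_a$ into $\cV[[c,c']]$, because $f_a$ is a unit. Every element of $\cV$ is a fraction of elements of $U(\s(\mathbb{Z}_p))$ whose denominator is a unit of $\cV$, so all of $\cV$ is sent into $\cV[[c,c']]$. If an element of
$A_r\otimes B$ lies in $p\cV$, then so do its coefficients of top degree, as they occur among the coefficients of its image. The claim follows by induction on the degree.

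Hence $\bar\D=Q(A_r(\F_p)\otimes\bar B)$. Its centre is $C=F_0(\xi)$, where $F_0$ is the centre of $\bar B$ and the independent variables $\xi_j$ are the elements $X_i^p$ and $Y_i^p$. For $a\in\fsp(\Pi)$, the element $a^p-a^{[p]}$ is central in
$Q(A_r(\F_p))$, which gives (d). The formula $\overline{[u,w]/p}$, with lifts in $\cV$, defines a Poisson bracket on $C$. Taking lifts in $B$ and in $A_r$, we get $\{F_0,F_0\}\subset F_0$, $\{F_0,\xi_j\}=0$ and $\{\xi_i,\xi_j\}\in\F_p$. The field
$K_0=Q(Z)$ lies in $F_0$ and has zero bracket with $C$.

The algebra $A_r(\F_p)\otimes\bar B$ is free over $F_0[\xi]$ of some finite rank $l$. Denote by $\mathrm{Nm}(u)$ the determinant of left multiplication by $u$. Since the $\xi_j$ have degree $p$ in $X,Y$, the polynomial $\mathrm{Nm}(f_a)$ has degree
at most $Nl/p$ in $\xi$. The basis element $a$ is not central, so its minimal polynomial over $C$ is $T^p-\tr(xa)$ or $T^p-T-\tr(xa)$. Therefore
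\begin{displaymath}
\pm\tr(xa)^{l/p}=\mathrm{Nm}(a)=\mathrm{Nm}(g_a)/\mathrm{Nm}(f_a).
\end{displaymath}
So the denominator of $\tr(xa)$ has degree at most $N$, which gives (c).

Finally, let $K$ be the subfield of $\overline{\F}_p(z_1,\dots,z_m)$ fixed by $z\mapsto-z$. Put $d=z_1^2$ and $\mu_i=(z_i^p-z_i)/(2z_1)$. By Veldkamp's theorem, $C$ is the function field over $K_0$ of a regular semisimple conjugacy class, which is
geometrically integral. As $K$ is algebraic over $K_0$, both $\Phi=C\otimes_{K_0}K$ and $F=F_0\otimes_{K_0}K$ are fields, and $d$ is not a square in $\Phi$. Extending the bracket $K$-linearly gives (a) and (b).
\end{proof}

\subsection{The algebra $\fsp(\infty)$}\label{s3.4}

\begin{proposition}\label{symp}
The standard subalgebra $\fsp_2\subset\fsp(\infty)$ does not lie in any Weyl factor of $\D(\fsp(\infty))$.
\end{proposition}

\begin{proof}
Otherwise, by Lemma~\ref{inter}, it lies in a Weyl factor of $\D(\fsp_{2m})$ for some $m$, and Lemma~\ref{modp} applies.

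The form $q_x$ is anisotropic over $\Phi$. To see this, let $t_1,\dots,t_m$ be independent variables and let $y$ be the block diagonal element of $\s$ with blocks
$\mu_i\left(\begin{smallmatrix}0&d/t_i\\t_i&0\end{smallmatrix}\right)$. It satisfies \eqref{char}. The form $q_y$ is the orthogonal sum of the forms $\mu_it_i\langle1,-d\rangle$, which is anisotropic over $K(t_1,\dots,t_m)$ by comparison of lowest
terms. By Lemma~\ref{modp}(a), the field $\Phi$ embeds into the function field of $Sp(V)$ over $K(t_1,\dots,t_m)$ so that $x$ becomes the generic conjugate of $y$. This function field is a purely transcendental extension, so $q_y$ stays anisotropic over it.

Let $f$ be an irreducible polynomial in $F[\xi]$. If $d$ is a square in its residue field, then $f$ splits over $F(\sqrt d)$, and so it is a constant times a norm from $\Phi(\sqrt d)$. If $d$ is not a square there, then Lemma~\ref{local} applies, by
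Lemma~\ref{modp}(b) and (c). In this case $f$ occurs in each $u_i/u_1$ with an even exponent. Hence $u_i/u_1$ is a norm times a constant $\kappa_i\in F^\times$. This gives an isometry over $F(\xi)$,
\begin{displaymath}
q_x\cong u_1q_0,\qquad q_0=\langle\kappa_1,\dots,\kappa_m\rangle\otimes\langle1,-d\rangle,
\end{displaymath}
and $q_0$ is anisotropic over $F$.

Specialize $\xi$ to a point of $\overline{\F}_p^{\,2r}$ at which $x$, the isometry, its inverse and $u_1^{\pm1}$ are all defined. The specialization of $q_x$ is a multiple of $q_0$, so it is anisotropic over $F$. For $w\in\Pi$ we have
$q_x(w)=\tr(xa)$, where $a=\omega(w,\cdot)w\in\fsp(\Pi)$. By Lemma~\ref{modp}(d), the restriction of the specialized form to $\Pi$ is a binary form over $\overline{\F}_p$. Such a form is isotropic, a contradiction.
\end{proof}

\section{Classification}\label{s4}

\subsection{The main result}\label{s4.1}

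Combining Sections~\ref{s2} and~\ref{s3}, we obtain the following.

\begin{theorem}[Gelfand--Kirillov problem for locally simple Lie algebras]\label{main}
For a locally simple Lie algebra $\g$, the following are equivalent:
\begin{enumerate}[$($a$)$]
\item $\D(\g)$ is a Weyl skew field;
\item $\D(\g)\cong\D_\infty$;
\item the group $G$ has trivial centre, $\g$ is not the union of a chain of orthogonal algebras with odd Dynkin indices, and $\g\not\cong\fsp(\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a), and (c) implies (b) by Proposition~\ref{positive}. If $\D(\g)\cong Q(A_r\otimes L)$, then $L=\Bbbk$ by Lemma~\ref{centre}(b). So every finite subset of $\D(\g)$ lies in a Weyl factor, and (c) follows from
Propositions~\ref{flag} and~\ref{symp}.
\end{proof}

\subsection{Diagonal Lie algebras}\label{s4.2}

The chain is called {\em diagonal} if
\begin{displaymath}
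V_{n+1}\cong V_n^{\oplus l_n}\oplus(V_n^*)^{\oplus r_n}\oplus\Bbbk^{\oplus z_n}
\end{displaymath}
for all $n$. Put $s_n=l_n+r_n$.

\begin{corollary}\label{diag}
For a diagonal chain, $\D(\g)\cong\D_\infty$ holds exactly in the following cases:
\begin{enumerate}[$($a$)$]
\item the chain is special linear, and $z_n>0$ infinitely often;
\item the chain is special linear, $l_nr_n>0$ infinitely often, and $\dim V_n$ is odd for all large $n$;
\item the chain is symplectic, $z_n>0$ infinitely often, and $s_n>1$ infinitely often;
\item the chain is orthogonal, $z_n>0$ infinitely often, and $s_n$ is even infinitely often.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $Z_n$ consists of the elements which act by scalars on all $V_m$ with $m\geq n$. If $z_n>0$ infinitely often, then these scalars equal $1$ for large $m$. In the special linear and symplectic cases, the centre of $G$ is then trivial. In the
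orthogonal case, the Dynkin indices are the $s_n$, and the kernel of $\Spin(V_n)\to SO(V_n)$ has trivial image in $G_{n+1}$ when $s_n$ is even. So the centre is trivial in case (d).

Let $z_n=0$ for all large $n$. If $\dim V_n$ is eventually even, then $-\mathrm{Id}$ gives a nontrivial central element. In a special linear chain with $l_nr_n=0$ for large $n$, all scalars in $SL(V_n)$ survive. If $l_nr_n>0$ infinitely often, only
$\pm\mathrm{Id}$ can survive. An orthogonal chain with $\dim V_n$ eventually odd has $s_n$ eventually odd.

Finally, a diagonal symplectic chain has the limit $\fsp(\infty)$ if and only if $s_n=1$ for large $n$, see \cite{BZ}. Now apply Theorem~\ref{main}, noting that its proof needs to test (O2) only on the given chain.
\end{proof}

In particular, $\D(\fsl(\infty))\cong\D_\infty$, while $\D(\fso(\infty))$, $\D(\fsp(\infty))$ and $\D(\fsl(2^\infty))$ are not Weyl skew fields. Here $\fsl(2^\infty)$ corresponds to $(l_n,r_n,z_n)=(2,0,0)$. By the classification in \cite{BZ}, case (a) alone
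contains a continuum of pairwise nonisomorphic Lie algebras. They all have the same skew field.

\begin{example}\label{ex}
{\rm
Theorem~\ref{main} applies equally to chains which are not diagonal. If $\g_{n+1}=\fsl(\g_n)$, with $\g_n$ embedded by the adjoint representation, then the centre of $G_n$ has trivial image in $G_{n+1}$. So $\D(\g)\cong\D_\infty$. Now consider an orthogonal
chain with $\dim V_1$ odd and $V_{n+1}=V_n\oplus S_n\oplus S_n^*$, where $S_n$ is the spinor module. Here all $Z_n$ are trivial, but all Dynkin indices are odd. So $\D(\g)$ is not a Weyl skew field, and (O2) is not a consequence of (O1) and (O3).
}
\end{example}

\begin{remark}\label{rem}
{\rm
By Proposition~\ref{absorb}, the obstructions cannot be removed by adding finitely or countably many pairs of free fields to $U(\g)$. The isomorphism in Theorem~\ref{main} is obtained by an exhaustion, and we have no closed formula for it. We also do not decide
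when two of the skew fields which are not Weyl skew fields are isomorphic.
}
\end{remark}

\end{document}
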